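\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Pseudo-hyperbolicity of symmetric powers]{The Green--Griffiths--Lang conjecture for symmetric powers of surfaces of large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cadorel, Campana and Rousseau conjectured that the symmetric powers $X_m$ of a pseudo-hyperbolic variety $X$ of dimension at least two are pseudo-hyperbolic, and singled out the case where $\Omega_X$ is ample. We prove their conjecture for minimal surfaces of general type with $13c_1^2>9c_2$, in a range of $m$ which grows linearly with $c_1^2$ at fixed Chern slope. For every $m$, this settles the case of surfaces with ample cotangent bundle, and that of complete intersection surfaces, up to finitely many deformation families. No genericity is assumed. The main step shows that a transcendental algebroid curve which solves a differential equation of order two, and whose sheets are algebraically independent, is almost unramified.
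\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Arapura and Archava \cite{AA}, the symmetric powers $X_m=X^m/\mathfrak S_m$ of a complex projective manifold of general type and of dimension $n\geq2$ are again of general type. The Green--Griffiths--Lang conjecture then predicts that they are \emph{pseudo-hyperbolic}: the Zariski closure $\Exc(X_m)$ of the union of all entire curves should be a proper subset. This led Cadorel, Campana and Rousseau to the following two statements.

\begin{conjecture}[\cite{CCR}]\label{conj}
If $\dim X\geq2$, then $X_m$ is pseudo-hyperbolic exactly when $X$ is.
\end{conjecture}

\begin{problem}[\cite{CCR}]\label{prob}
Prove that $X_m$ is pseudo-hyperbolic when $\dim X\geq 2$ and $\Omega_X$ is ample.
\end{problem}

The criterion of \cite{CCR} requires jet differentials on $X$ with a large negative twist, whose common zeros among regular jets do not dominate $X$. It applies for instance to a \emph{generic} surface in $\PP^3$ of degree $d\geq243(2m^2+19)$. Garcia-Fritz and Pasten \cite{GFP} gave another criterion, in terms of negatively twisted symmetric differentials, using algebroid curves. Neither hypothesis can be read off from the Chern numbers of $X$.

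Our main result proves Conjecture \ref{conj} for surfaces under purely numerical assumptions.

\begin{theorem}\label{main}
Let $X$ be a minimal surface of general type with $13c_1^2>9c_2$. Choose a rational number $0<\delta<1/3$ such that
\begin{equation}\label{chern}
(54\delta^2-48\delta+13)\,c_1^2>9c_2 .
\end{equation}
Assume that
$$c_1^2>(m-1)\Big(\frac{64}{\delta^{2}}+\frac{128}{3\delta^{3}}+\frac{8}{\delta^{4}}\Big).$$
Then $X_m$ is pseudo-hyperbolic if and only if $X$ is.
\end{theorem}

The surface $X$ itself is pseudo-hyperbolic when $c_1^2>c_2$, by Bogomolov \cite{Bog} and McQuillan \cite{McQ}. A recent preprint of Guo, Hou and Xie \cite[Theorem 1.1]{GHX} shows that every surface of general type is pseudo-hyperbolic. With this input, Theorem \ref{main} gives the Green--Griffiths--Lang conjecture for $X_m$, or equivalently for the $2m$-dimensional Hilbert scheme $X^{[m]}$. The first consequence does not need \cite{GHX}.

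\begin{theorem}\label{ample}
Let $X$ be a minimal surface of general type with $c_1^2>c_2$, for example a surface with ample cotangent bundle. If $c_1^2\geq2\cdot10^5(m-1)$, then $X_m$ is pseudo-hyperbolic. In particular, for each $m$, Problem \ref{prob} has a positive answer for all surfaces outside finitely many deformation families.
\end{theorem}

For complete intersections the constants are smaller. Here we use \cite{GHX} for the case $m=1$.

\begin{theorem}\label{ci}
Let $e\geq1$, and let $X$ be any smooth complete intersection surface with $K_X=\cO_X(k)$ and $k\geq22e+11$. Then $X_m$ is pseudo-hyperbolic for all $m\leq h^0(X,\cO_X(e))$. In particular, this holds for every smooth surface in $\PP^3$ of degree $d\geq22e+15$ and all $m\leq\binom{e+3}{3}$.
\end{theorem}

Thus $X_2$, $X_3$ and $X_4$ are pseudo-hyperbolic as soon as $d\geq37$. For large $d$ the range of $m$ has order $d^3$, to be compared with $\sqrt d$ in \cite{CCR}. The conclusion of \cite{CCR} is hyperbolicity, which cannot hold in our range: pencils of lines give rational curves in $X_m$ for every $m\geq d$.

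Part of the argument works in any dimension, and gives the following.

\begin{theorem}\label{higher}
For $n\geq2$ and rational $\delta>0$, put
$$C_n(\delta)=4n\int_0^{2/\delta}s^{n-1}\Big(2+\frac sn\Big)^nds .$$
Let $X$ be a projective $n$-fold such that $K_X$ and the $\mathbb Q$-twisted bundle $\Omega_X\langle-\delta K_X\rangle$ are ample. If $K_X^n>(m-1)C_n(\delta)$, then $X_m$ is pseudo-hyperbolic. In particular, for given $n$ and $m$, this holds for all but finitely many smooth compact quotients of the ball $\mathbb B^n$.
\end{theorem}

Let us describe the proof of Theorem \ref{main}. An entire curve in $X_m$ amounts to a map $g:Y\to X$, where $\pi:Y\to\C$ is a ramified covering of degree $m$. We compare the ramification $N_\pi$ with the characteristic function $T$ of $g$ in three ways.

In Section \ref{sdiag}, pluricanonical forms on $X^m$ vanishing to high order along the diagonals give an upper bound for $N_\pi/T$. This bound forces $g$ to solve a differential equation of order two. We do not look for further equations. Instead, we show in Section \ref{sfol} that this single equation makes $N_\pi/T$ \emph{arbitrarily} small, unless $g(Y)$ lies in an algebraic curve of bounded degree. The reason is that two sheets of $g$ which meet at a ramification point lie on the same local leaf of a foliation. Finally, Section \ref{sgap} shows that $N_\pi/T$ is bounded below when $X$ is pseudo-hyperbolic.

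We do not prove Conjecture \ref{conj} in full. For a fixed surface our results cover finitely many $m$, and in dimension at least three we only obtain Theorem \ref{higher}. Remark \ref{limits} indicates where the method stops.

\section{Notations and conventions}

Throughout, $X$ is a complex projective manifold of dimension $n\geq 2$, with canonical bundle $K$. We fix an ample line bundle $A$ and a K\"ahler form $\omega\in c_1(A)$. The unit disk is denoted by $\Delta$. Entire curves are nonconstant.

\subsection{Algebroid curves}

An \emph{algebroid curve of degree $k$} in $X$ is a pair $(\pi,g)$, where $\pi:Y\to\C$ is a proper holomorphic map of degree $k$ from a connected Riemann surface, and $g:Y\to X$ is holomorphic and nonconstant. Let $Y(t)=\{|\pi|<t\}$, and let $e_y$ be the ramification index of $\pi$ at $y$. For a hermitian line bundle $L$, we set
$$T_L(r)=\frac1k\int_1^r\frac{dt}t\int_{Y(t)}g^*c_1(L),\quad
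n_\pi(t)=\frac1k\sum_{y\in Y(t)}(e_y-1),\quad N_\pi(r)=\int_1^rn_\pi(t)\frac{dt}t,$$
and $T=T_A$. All counting functions are likewise divided by the degree of the covering.

The symbol $S(r)$ stands for a term which is $O(\log^+T(r)+\log r)$ outside a set of radii of finite measure. The terms $S(r)$ and $O(1)$ may depend on the curve; other constants do not. We call the curve \emph{fast} if $r^3=o(T(r))$. In that case $S(r)=o(T(r))$ outside a set of finite measure.

We use the following classical facts (see \cite{Yam}).

\begin{enumerate}[(N1)]
\item If $s\in H^0(X,L)$ and $g^*s\not\equiv0$, the counting function of the zeros of $g^*s$ is at most $T_L(r)+O(1)$. Hence, if $L$ is big, there is $c>0$ such that $T_L\geq cT-O(1)$ for all curves not contained in some fixed divisor.
\item If $u$ is a nonconstant meromorphic function on $Y$ and $u'=du/d\pi$, the proximity function of $u'/u$ is $O(\log^+T(u,r)+\log r)$ outside a set of finite measure. Up to such a term, $T(u',r)\leq2T(u,r)+N_\pi(r)$.
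\end{enumerate}

\subsection{Symmetric products}

Let $(\pi,g)$ have degree $m$. Let $\pi':Y'\to\C$ be the Galois closure of $\pi$, and let $p_1,\dots,p_m:Y'\to Y$ be the $m$ maps over $\C$. The maps $g_i=g\circ p_i$ are the \emph{sheets} of $g$. They have the same image and the same characteristic functions as $g$.

A family of algebroid curves of degree $m$ is \emph{dense} if the union of the sets $(g_1,\dots,g_m)(Y')$ is Zariski dense in $X^m$. Discarding the members which lie in a given proper algebraic subset leaves a dense family.

\begin{lemma}\label{reduce}
Assume that $X_1,\dots,X_{m-1}$ are pseudo-hyperbolic and that $X_m$ is not. Then the fast algebroid curves of degree $m$ form a dense family.
\end{lemma}

\begin{proof}
Let $E\subsetneq X_m$ be the union of the diagonal locus and of the sets of cycles $\Exc(X_k)+X_{m-k}$, for $1\leq k<m$. Let $f$ be an entire curve not contained in $E$. The curve $h(z)=f(\exp z^4)$ has the same Zariski closure as $f$. The normalization $Y$ of $\{(z,x):x\in h(z)\}\subset\C\times X$ has degree $m$ over $\C$. It is connected: otherwise $h$ would be a sum of two maps to smaller symmetric powers, one of them nonconstant, and would lie in $E$.

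We thus get an algebroid curve, and $mT(r)$ is, up to $O(1)$, the characteristic function of $h$ for the ample bundle on $X_m$ induced by $A$. Since $f\circ\exp$ is periodic and nonconstant, its area grows at least linearly. Hence $T(r)$ grows at least like $r^4$. The images of the curves $h$ have Zariski dense union in $X_m$, and $X^m\to X_m$ is finite, so the family is dense.
\end{proof}

\subsection{Jet differentials}\label{sjets}

We write $E_{\ell,w}\subset E^{GG}_{\ell,w}$ for the bundles of invariant, respectively Green--Griffiths, jet differentials of order $\ell$ and weight $w$ \cite{Dem}. The usual vanishing theorem takes the following well-known form for algebroid curves. It is also valid when the target is a curve.

\begin{lemma}\label{taut}
Let $P\in H^0(X,E_{\ell,w}\otimes L^{-1})$, and assume that $P(g)\not\equiv0$. Then $T_L(r)\leq wN_\pi(r)+S(r)$. For a section of $E^{GG}_{\ell,w}\otimes L^{-1}$, the same holds with $2w$ in place of $w$.
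\end{lemma}

\begin{proof}
Taking derivatives with respect to $\pi$, we view $P(g)$ as a meromorphic section of $g^*L^{-1}$. Its pole at $y$ has order at most $w(e_y-1)$ if $P$ is invariant, and at most $2w(e_y-1)$ in general. Its proximity function is $S(r)$ by (N2). Jensen's formula gives the result.
\end{proof}

Assume now that $X$ is a surface. The second stage $\mathcal P\to X$ of the Demailly--Semple tower is a smooth projective fourfold, with a distribution $V$ of rank two. On a dense open set it has local coordinates $(x,y,y',y'')$, in which $V$ is spanned by
$$\partial_{y''}\quad\text{and}\quad\partial_x+y'\partial_y+y''\partial_{y'} .$$
Every nonconstant $g:Y\to X$ has a canonical lift $\hat g:Y\to\mathcal P$ tangent to $V$, and lifting commutes with reparametrization. A nonzero section $P$ of $E_{2,w}\otimes L^{-1}$ defines a divisor of $\mathcal P$, which contains $\hat g(Y)$ whenever $P(g)\equiv0$.

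\begin{lemma}[Demailly--El Goul \cite{DEG}]\label{twojets}
Let $X$ be a minimal surface of general type, and let $0<\delta<1/3$ be rational and satisfy \eqref{chern}. Then $H^0(X,E_{2,w}\otimes K^{-\delta w})\neq0$ for $w$ large and divisible.
\end{lemma}

Indeed, this bundle has graded pieces $S^{w-3j}\Omega_X\otimes K^{j-\delta w}$, for $0\leq j\leq w/3$. Their $H^2$ vanishes by Bogomolov's theorem, and the Euler characteristic is
$$\frac{w^4}{648}\big((54\delta^2-48\delta+13)c_1^2-9c_2\big)+O(w^3).$$

\section{Ramification and diagonals}\label{sdiag}

\subsection{An upper bound for the ramification}

Let $\Delta_{ij}=\{x_i=x_j\}\subset X^m$.

\begin{definition}
We say that $X$ has \emph{property $(D_{m,\delta})$} if there exist a line bundle $L\equiv\lambda K$ with $\lambda>0$, an integer $b>2\lambda/\delta$, and a nonzero section $\sigma\in H^0(X,L)^{\otimes m}$ on $X^m$ which vanishes to order at least $b$ along every $\Delta_{ij}$.
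\end{definition}

Fixing the last variable at a general point shows that $(D_{m,\delta})$ implies $(D_{m-1,\delta})$. The next statement refines the classical bound on ramification by the discriminant.

\begin{proposition}\label{upper}
Assume $(D_{m,\delta})$, and put $\delta'=2\lambda/b<\delta$. Every algebroid curve of degree $m$ with $\sigma(g_1,\dots,g_m)\not\equiv0$ satisfies
$$N_\pi(r)\leq\delta'\,T_K(r)+O(1).$$
\end{proposition}

\begin{proof}
Let $z_0\in\C$, and let $y_1,\dots,y_q$ be its preimages, with indices $e_1,\dots,e_q$. Near $y_l$, choose a coordinate $s$ with $\pi-z_0=s^{e_l}$, and call $\gamma_l(s)$ the germ of $g$. Evaluate $\sigma$, in any order, on the $m$ points $\gamma_l(s_{l,i})$, where the $s_{l,i}$ $(1\leq i\leq e_l)$ are independent variables. The result vanishes to order at least $b$ on each hyperplane $s_{l,i}=s_{l,j}$. It is therefore divisible by
$$\prod_l\prod_{i<j}(s_{l,i}-s_{l,j})^b .$$

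Now let the $s_{l,i}$ be the $e_l$-th roots of $z-z_0$. We obtain
$$\|\sigma(g_1,\dots,g_m)\|=O\big(|z-z_0|^{\frac b2\sum_l(e_l-1)}\big).$$
So the counting function of the zeros of $\sigma(g_1,\dots,g_m)$ on $Y'$ is at least $\frac b2mN_\pi(r)$. By (N1) it is at most $m\lambda T_K(r)+O(1)$.
\end{proof}

\subsection{Sections vanishing on the diagonals}

\begin{proposition}\label{diag}
Property $(D_{m,\delta})$ holds in each of the following cases.
\begin{enumerate}
\item There is a line bundle $L\equiv\lambda K$ with $0<2\lambda<\delta$ and $h^0(X,L)\geq m$.
\item Either $K$ is ample or $X$ is a minimal surface of general type, and moreover $K^n>(m-1)C_n(\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take $b=1$ and $\sigma=\det(s_i(x_j))$, with $s_1,\dots,s_m$ linearly independent sections of $L$.

We prove (2). The sheaf $\Omega_X$ is semistable with respect to $K$ \cite{Eno}. We apply the restriction theorem \cite{Fle} on the canonical model. It gives an integer $\ell$ and a smooth curve $\Gamma\subset X$, cut out by $n-1$ members of $|\ell K|$, such that $\Omega_X|_\Gamma$ is semistable. The same then holds for its symmetric powers.

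A semistable bundle of rank $\rho$ and slope $\mu$ on $\Gamma$ has no section if $\mu<0$, and has $h^0\leq\rho(\mu+1)$ otherwise. The conormal bundle of $\Gamma$ is a sum of $n-1$ copies of $K^{-\ell}$. Filtering sections by their order along $\Gamma$, and writing $x=j+i/n$ with $j\geq1$, we get
\begin{align*}
h^0(X,S^i\Omega_X\otimes K^{\otimes j})&\leq\binom{i+n-1}{n-1}\sum_{0\leq q\leq x/\ell}\binom{q+n-2}{n-2}\big(\ell^{n-1}K^n(x-q\ell)+1\big)\\
&=\binom{i+n-1}{n-1}\Big(\frac{K^n}{n!}x^n+O(x^{n-1})\Big).
\end{align*}

Choose $t$ slightly larger than $2/\delta$. For $a$ large, put $b=\lceil ta\rceil$, $H=H^0(X,aK)$ and $v=\dim H\sim a^nK^n/n!$. Let $c$ be the codimension, in $H\otimes H$, of the space of sections vanishing to order $b$ along the diagonal. Then $c\leq\sum_{i<b}h^0(S^i\Omega_X\otimes K^{\otimes 2a})$, so that
$$\limsup_{a\to\infty}\frac c{v^2}\leq\frac n{K^n}\int_0^ts^{n-1}\Big(2+\frac sn\Big)^nds .$$
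By hypothesis, we can fix $t$ and $a$ with $4(m-1)c\leq v^2$.

Imposing all the diagonals at once would cost a factor $m^2$. We use instead a recursion of Golod--Shafarevich type. Let $I_q\subset H^{\otimes q}$ be the space of sections vanishing to order $b$ along all diagonals of $X^q$, and let $d_q=\dim I_q$. Thus $d_0=1$ and $d_1=v$. For each $i\leq q$ we have $I_q\otimes H\subset(H\otimes H)\otimes I_{q-1}$, where the two copies of $H$ are the factors $i$ and $q+1$. So $\Delta_{i,q+1}$ imposes at most $cd_{q-1}$ conditions on $I_q\otimes H$, and
$$d_{q+1}\geq vd_q-qcd_{q-1}\geq vd_q-\frac{v^2}4d_{q-1}\qquad(1\leq q<m).$$
By induction $d_{q+1}\geq\frac v2d_q$. Hence $I_m\neq0$, and we take $L=aK$.
\end{proof}

\section{Algebroid curves tangent to a foliation}\label{sfol}

This section contains the main step. It needs no positivity assumption on $X$, and no information on the singularities of the foliation that appears.

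\begin{proposition}\label{dicho}
Let $X$ be a surface and $m\geq2$. Let $\mathcal F$ be a dense family of fast algebroid curves of degree $m$, whose lifts $\hat g$ all lie in one proper algebraic subset of $\mathcal P$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item For some $d$, the members of $\mathcal F$ such that $g(Y)$ lies in an integral curve of degree at most $d$ form a dense family.
\item For every $\varepsilon>0$, the members of $\mathcal F$ such that $N_\pi(r)\leq\varepsilon T(r)$ outside a set of finite measure form a dense family.
\end{enumerate}
\end{proposition}

\subsection{Auxiliary sections along the graph of a foliation}

Sections vanishing along the formal graph of a foliation go back to Bogomolov--McQuillan \cite{BM} and Bost \cite{Bos}. We need such sections to be nonzero on a prescribed subvariety, which may have the same dimension as the graph.

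Let $U\subset\mathbb A^M$ be a smooth irreducible closed subvariety of dimension $N$, with a nowhere vanishing regular vector field $\xi$. Let $R_a\subset\cO(U)$ be the image of the polynomials of degree at most $a$, and let $V_a=R_a\otimes R_a\subset\cO(U\times U)$. For $\sigma\in\cO(U\times U)$, we define $\ord\sigma$ as the order in $\tau$ of the Taylor series
$$\sigma\big(p,\exp(\tau\xi)p\big)\in\cO(U)[[\tau]].$$
This ring is a domain, so $\ord(\sigma\sigma')=\ord\sigma+\ord\sigma'$.

\begin{lemma}\label{aux}
Let $W\subset U\times U$ be an irreducible closed subvariety with $\dim W\geq N+1$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\dim W=N+1$, and for every $p\in U$ the fibre $W_p$ contains the germ at $p$ of the orbit of $\xi$.
\item For every integer $t\geq1$, there are $a\geq1$ and $\sigma\in V_a$ with $\ord\sigma\geq ta$ and $\sigma|_W\neq0$.
\end{enumerate}
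\end{lemma}

\begin{proof}
Let $V_a^b=\{\sigma\in V_a:\ord\sigma\geq b\}$, and $\mu(a,b)=\dim V_a/V_a^b$. There is an integer $c\geq 0$ with $\xi R_a\subset R_{a+c}$ for all $a$. For $\sigma\in V_a$, the coefficient of $\tau^k$ therefore lies in $R_{2a+ck}$. Hence
\begin{equation}\label{mu}
\mu(a,b)=O\big(b(a+b)^N\big).
\end{equation}
On the other hand, the image of $V_a$ in $\cO(W)$ has dimension at least $c'a^{\dim W}$, with $c'>0$. If $\dim W\geq N+2$, this gives (ii).

Assume that $\dim W=N+1$ and that (i) fails. Then some $\varphi\in V_{a_0}$, with $a_0\geq1$, vanishes on $W$ and has finite order $k_0$. Multiplication by $\varphi$ induces an injection
$$V_{a-a_0}/V_{a-a_0}^{b-k_0}\longrightarrow V_a/V_a^b .$$
So the subspace $V_a^b+\varphi V_{a-a_0}$ has codimension $\mu(a,b)-\mu(a-a_0,b-k_0)$ in $V_a$.

Take $q$ large, and put $a_j=ja_0$ and $b_j=2qta_0+jk_0$ for $q\leq j\leq2q$. Note that $b_j\geq ta_j$. By \eqref{mu},
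$$\sum_{j=q+1}^{2q}\big(\mu(a_j,b_j)-\mu(a_{j-1},b_{j-1})\big)\leq\mu(a_{2q},b_{2q})=O(q^{N+1}).$$
Hence for some $j$ the subspace $V_{a_j}^{b_j}+\varphi V_{a_{j-1}}$ has codimension $O(q^N)$. For $q$ large it cannot vanish on $W$, because the image of $V_{a_j}$ in $\cO(W)$ has dimension at least $c'q^{N+1}$. Since $\varphi|_W=0$, some element of $V_{a_j}^{b_j}$ is nonzero on $W$.
\end{proof}

Let $\overline U\subset\PP^M$ be the closure of $U$. We regard $\sigma\in V_a$ as a section of $\cO(a,a)$ on $\overline U\times\overline U$. The next lemma is the reason why singular points of the foliation cause no difficulty.

\begin{lemma}\label{div}
Let $\gamma:\Delta\to\overline U$ be holomorphic, meeting $U$, and tangent to $\xi$ there. If $\ord\sigma\geq b$, then $\sigma(\gamma(s),\gamma(s'))$ is divisible by $(s-s')^b$ on the whole of $\Delta^2$.
\end{lemma}

\begin{proof}
Near a point $(s_0,s_0)$ with $\gamma(s_0)\in U$, we have $\gamma(s')=\exp(\tau(s,s')\xi)\gamma(s)$, where $\tau$ is holomorphic and vanishes on the diagonal. So the holomorphic section $\sigma(\gamma(s),\gamma(s'))$ has order at least $b$ along the irreducible divisor $\{s=s'\}$.
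\end{proof}

\subsection{Proof of Proposition \ref{dicho}}

Consider the Zariski closure in $\mathcal P^m$ of the union of the curves $(\hat g_1,\dots,\hat g_m)(Y')$. Choose an irreducible component $\mathcal W$ dominating $X^m$, and keep only the members of $\mathcal F$ which lie in $\mathcal W$. Their union is Zariski dense in $\mathcal W$. By a \emph{general} member we mean one which is not contained in a suitable proper algebraic subset of $\mathcal W$. General members form a dense family.

The $\hat g_i$ all have the same image. Hence the $m$ projections of $\mathcal W$ have the same image $Z\subsetneq\mathcal P$, which dominates $X$. Put $N=\dim Z\leq3$. The intersection $V\cap T_Z$ has generic rank at least one, since it contains the tangents to the curves $\hat g$. Its generic rank is not two, since the iterated brackets of the two vector fields of \S\ref{sjets} span the tangent space of $\mathcal P$.

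We can therefore choose a smooth affine open set $U\subset Z$ on which $V\cap T_Z$ is spanned by a nowhere vanishing vector field $\xi$. Fix a closed embedding $U\subset\mathbb A^M$. For a general member, the $\hat g_i$ define holomorphic maps $\gamma_i:Y'\to\overline U$ tangent to $\xi$. They have the same characteristic function $T_\gamma$ with respect to $\cO(1)$. The coordinates of $\gamma_i$ are fixed rational expressions in rational functions of $g_i$ and their first two derivatives. So (N2) gives
\begin{equation}\label{height}
T_\gamma(r)\leq C\big(T(r)+N_\pi(r)\big)+S(r),
\end{equation}
where $C$ depends only on $U\subset\mathbb A^M$.

For $i\neq j$, let $W_{ij}$ be the trace on $U\times U$ of the projection of $\mathcal W$ to the factors $i,j$. It dominates $X\times X$, so
\begin{equation}\label{dimcount}
\dim W_{ij}\geq4\geq N+1,
\end{equation}
and Lemma \ref{aux} applies.

Suppose that some $W_{ij}$ satisfies (i). For $p$ in a dense open subset of $U$, the fibre $(W_{ij})_p$ is a curve of bounded degree. A general $\hat g$ passes through such a point $p$. Its germ there lies in $(W_{ij})_p$, so its whole image lies in the closure of this curve. Projecting to $X$ gives (a).

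Suppose now that every $W_{ij}$ satisfies (ii). Fix $t$, and choose $\sigma_{ij}\in V_{a_{ij}}$ of order at least $ta_{ij}$ and nonzero on $W_{ij}$. For a general member, $\sigma_{ij}(\gamma_i,\gamma_j)\not\equiv0$ for all $i\neq j$.

Let $y\in Y'$ be a ramification point of $\pi'$. In a suitable coordinate, a generator of its stabilizer acts by $s\mapsto\zeta s$. The Galois group permutes the $p_i$ faithfully, so $\gamma_j(s)=\gamma_i(\zeta s)$ for some $i\neq j$. By Lemma \ref{div}, $\sigma_{ij}(\gamma_i,\gamma_j)$ vanishes at $y$ to order at least $ta_{ij}$. The ramification indices of $\pi'$ are at most $m!$, so (N1) gives
$$N_\pi(r)\leq N_{\pi'}(r)\leq m!\sum_{i\neq j}\frac{2a_{ij}T_\gamma(r)}{ta_{ij}}+O(1)\leq\frac{2m^2\,m!}{t}\,T_\gamma(r)+O(1).$$
The constant in \eqref{height} does not depend on $t$. Taking $t$ large, we obtain (b).\qed

\section{Algebroid curves in pseudo-hyperbolic surfaces}\label{sgap}

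We now bound the ramification from below.

\begin{proposition}\label{gap}
Let $X$ be a pseudo-hyperbolic surface of general type. There are $c>0$ and a curve $B_0\subset X$ such that every fast algebroid curve with $g(Y)\not\subset B_0$ satisfies $N_\pi(r)\geq cT(r)$ outside a set of finite measure.
\end{proposition}

If $\Omega_X$ is ample, this follows at once from Lemma \ref{taut}. In general we localize the area with Duval's theorem and then compare Euler characteristics. This plan is the one used in \cite{GHX} to count the intersections of an entire curve with a boundary divisor. Here $Y$ may have infinite genus, which we handle by averaging over hyperbolic disks.

We may replace $X$ by a blow-up. After adding general very ample curves, we then have a simple normal crossing divisor $B=\sum B_i$ which contains all entire curves, and such that each $B_i$ meets $B-B_i$ in at least three points. Let $B_i^\circ$ be $B_i$ minus these points. For a hyperbolic Riemann surface $\Sigma$, let $P_\Sigma$ be $1/2\pi$ times the area form of its complete metric of curvature $-1$. By Gauss--Bonnet and adjunction, $\int P_{B_i^\circ}=(K+B)\cdot B_i$.

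\subsection{Estimates for disks}

We need two known results.
\begin{itemize}
\item (Duval \cite{Duv}.) Consider holomorphic disks in $X$ for which the ratio of boundary length to area tends to $0$. If a limit of their normalized integration currents charges a compact set, then some entire curve meets that set.
\item (Green \cite{Gre}.) Since $X\setminus B$ and the $B_i^\circ$ contain no entire curve, every sequence of holomorphic maps $\Delta\to X\setminus B$ has a subsequence converging locally uniformly to a map $\Delta\to X$.
\end{itemize}

\begin{lemma}\label{disks}
Let $0<\eta<1/2$, and let $Q\subset X\setminus B$ be compact.
\begin{enumerate}
\item There is $C$ such that every holomorphic map $\varphi:\overline\Delta\to X$ satisfies
$$\int_{\varphi^{-1}(Q)}\varphi^*\omega\leq\eta\int_\Delta\varphi^*\omega+C\,\mathrm{length}(\varphi|_{\partial\Delta}).$$
\item There is a continuous semipositive $(1,1)$-form $\theta$ on $X$ such that $\varphi^*\theta\leq P_\Delta$ for all holomorphic $\varphi:\Delta\to X\setminus B$, and $\int_{B_i}\theta\geq(1-2\eta)(K+B)\cdot B_i$ for all $i$.
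\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed for every $C$, Duval's theorem would give an entire curve meeting $Q$.

For (2), choose continuous functions $0\leq\chi_i\leq1-\eta$ with compact support in $B_i^\circ$, such that $\int\chi_iP_{B_i^\circ}\geq(1-2\eta)(K+B)\cdot B_i$. Extend the forms $\chi_iP_{B_i^\circ}$ to a continuous semipositive form $\theta_0$ on $X$, vanishing near the nodes of $B$. We claim that there is a neighborhood of $B$ such that $\varphi^*\theta_0\leq P_\Delta$ on its preimage, for all $\varphi:\Delta\to X\setminus B$. Multiplying $\theta_0$ by a cutoff function then gives $\theta$.

If the claim is false, there are maps $\varphi_j:\Delta\to X\setminus B$ with $\varphi_j(0)\to x\in B$ and $\varphi_j^*\theta_0\geq P_\Delta$ at $0$. By Green's theorem we may assume that they converge to a map $\varphi$, which satisfies the same inequality. In particular $x$ is not a node, so $x\in B_i^\circ$ for some $i$. Hurwitz's theorem gives $\varphi(\Delta)\subset B_i^\circ$. The Schwarz lemma then gives $\varphi^*\theta_0\leq(1-\eta)P_\Delta$, a contradiction.
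\end{proof}

\subsection{Estimates for ramified coverings}

For an algebroid curve of degree $k$ with $g(Y)\not\subset B$, put
$$a(t)=\frac1k\int_{Y(t)}g^*\omega,\qquad n_B(t)=\frac1k\,\#\big(Y(t)\cap g^{-1}(B)\big).$$

\begin{lemma}\label{covers}
Let $\eta,Q,\theta$ be as in Lemma \ref{disks}. There is $C$, independent of the curve, such that for all $0<\epsilon\leq1\leq t$,
\begin{align}
\frac1k\int_{Y(t)\cap g^{-1}(Q)}g^*\omega&\leq2\eta\,a(t+\epsilon)+C\big(n_\pi(t+\epsilon)+t^2/\epsilon^2\big),\label{off}\\
\frac1k\int_{Y(t)}g^*\theta&\leq(1+\eta)\,n_B(t+\epsilon)+C\big(n_\pi(t+\epsilon)+t^2/\epsilon^2\big).\label{on}
\end{align}
\end{lemma}

\begin{proof}
Let $F=\varnothing$ for \eqref{off}, and $F=g^{-1}(B)$ for \eqref{on}. Choose $R\in(t+\epsilon/2,t+\epsilon)$ such that $\partial Y(R)$ avoids $F$ and the ramification points. Gluing a disk to each boundary circle, we extend $Y(R)$ to a compact, possibly disconnected, ramified covering of $\PP^1$. Let $\Lambda=(\epsilon/M)\mathbb Z[i]\cap\{|z|<R\}$, where $M$ is a large constant. Remove from the compact covering the set $F\cap Y(R)$ and the preimage of $\Lambda\cup\{\infty\}$. We obtain a hyperbolic surface $\Sigma$, and Riemann--Hurwitz gives
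\begin{equation}\label{area}
\int_\Sigma P_\Sigma=-\chi(\Sigma)\leq k\,n_\pi(R)+\#(F\cap Y(R))+k\,\#\Lambda,
\end{equation}
with $\#\Lambda=O(M^2t^2/\epsilon^2)$.

Comparison with the complement of two adjacent lattice points shows that the Poincar\'e metric of $\C\setminus\Lambda$ is at least $c_0M|dz|/\epsilon$ on $\{|z|<t+\epsilon/4\}$, with $c_0>0$ absolute. The map $\Sigma\to\C\setminus\Lambda$ decreases distances. Fix $\rho>2$ with $\coth^2(\rho/2)\leq1+\eta$, and take $M>4\rho/c_0$. Then the $\rho$-neighborhood of $\Sigma\cap Y(t)$ in $\Sigma$ lies in $Y(R)$, where $g$ is defined.

We prove \eqref{on}. For $y\in\Sigma\cap Y(t)$, consider the disk of radius $\rho$ around a lift of $y$ in the universal cover. It is mapped by $g$ into $X\setminus B$. Lemma \ref{disks}(2) gives $g^*\theta\leq\coth^2(\rho/2)P_\Sigma$ at $y$. Integrate and use \eqref{area}.

We prove \eqref{off}. Apply Lemma \ref{disks}(1) to $g$ on the disk of radius $1$ around a lift of $y$. Then integrate, with respect to hyperbolic area, over all $y$ in the $1$-neighborhood of $\Sigma\cap Y(t)$. Let $a_0$ and $l_0$ be the area and perimeter of a hyperbolic disk of radius $1$. By symmetry of the distance, these disks cover each point of $\Sigma$ with total weight at most $a_0$, with equality on $Y(t)$. Their boundary circles average to at most $l_0$ times the hyperbolic area $dA$. Hence
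$$a_0\int_{Y(t)\cap g^{-1}(Q)}g^*\omega\leq\eta a_0\int_{Y(R)}g^*\omega+Cl_0\int_{\Sigma\cap Y(R)}\|dg\|\,dA .$$
Since $\|dg\|^2dA$ is a constant multiple of $g^*\omega$, the last term is at most $\eta a_0\int_{Y(R)}g^*\omega+C'\int_\Sigma P_\Sigma$. We conclude by \eqref{area}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $B_0$ be the union of $B$ and of the divisor given by (N1) for the big bundle $K$. Suppose that no $c$ works. Then for each $\nu\geq1$ there is a fast curve $g_\nu$, not contained in $B_0$, with $N_\pi(R)<T(R)/\nu$ on a set of radii of infinite measure.

Put $\epsilon=T(R)^{-1/8}$ and $r=R-\epsilon$. We have $T(R)\leq(1+1/\nu)T(r)$ for $R$ outside a set of finite measure. Indeed, define $r_j$ by $T(r_j)=(1+1/\nu)^j$. The inequality holds for $R\in[r_j,r_{j+1})$ unless $R<r_j+(1+1/\nu)^{-j/8}$. We choose $R=R_\nu$ satisfying both inequalities, and so large that $R^3$ and the $O(1)$ terms attached to $g_\nu$ below are at most $T(R)/\nu$.

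Define positive currents of mass one by
$$\Theta_\nu(\alpha)=\frac1{kT(r)}\int_1^r\frac{dt}t\int_{Y(t)}g_\nu^*\alpha ,$$
and let $\Theta$ be a limit of a subsequence.

The current $\Theta$ is closed. To see this, let $kl(t)$ be the length of $g_\nu|_{\partial Y(t)}$. Cauchy--Schwarz gives $l(t)^2\leq C\,t\,a'(t)$, and then
$$\int_1^rl(t)\frac{dt}t\leq\big(Ca(r)\log r\big)^{1/2}\leq\big(CR\,T(R)^{9/8}\log R\big)^{1/2}=o(T(r)).$$
Here we used $a(r)\leq RT(R)/\epsilon$ and $R\leq T(R)^{1/3}$.

Now integrate \eqref{off} and \eqref{on} against $dt/t$ over $[1,r]$, and divide by $T(r)$. For any function $u\geq0$ we have $\int_1^ru(t+\epsilon)\frac{dt}t\leq(1+\epsilon)\int_1^Ru(t)\frac{dt}t$. The terms $N_\pi(R)$ and $R^2/\epsilon^2\leq T(R)^{11/12}$ disappear in the limit.

From \eqref{off}, the mass of $\Theta$ on the interior of $Q$ is at most $2\eta$. As $Q$ and $\eta$ are arbitrary, $\Theta$ is supported on $B$. Hence $\Theta=\sum\alpha_i[B_i]$ with $\alpha_i\geq0$.

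By (N1), $\int_1^Rn_B(t)\frac{dt}t\leq T_{\cO(B)}(R)+O(1)$. Moreover, $T_{\cO(B)}(R)-T_{\cO(B)}(r)$ is bounded by a fixed multiple of $T(R)-T(r)\leq T(r)/\nu$. So \eqref{on} gives
$$(1-2\eta)(K+B)\cdot\Theta\leq\Theta(\theta)\leq(1+\eta)\,B\cdot\Theta .$$
Letting $\eta\to0$, we get $K\cdot\Theta\leq0$. But the $g_\nu$ are not contained in $B_0$, so (N1) gives $K\cdot\Theta>0$. This is a contradiction.
\end{proof}

\section{Hyperbolicity of symmetric products}

\subsection{A criterion for surfaces}

Case (a) of Proposition \ref{dicho} will be excluded by the following standard fact.

\begin{lemma}\label{bounded}
Let $X$ be a surface and $d\geq1$. The integral curves $\Gamma\subset X$ of degree at most $d$ whose normalization $\widetilde\Gamma$ satisfies $\deg K_{\widetilde\Gamma}<K\cdot\Gamma$ lie in a proper algebraic subset.
\end{lemma}

\begin{proof}
After stratifying the Chow varieties, the normalizations of the integral curves of degree at most $d$ form finitely many smooth families over irreducible bases. Both degrees are constant in each family. If a family dominates $X$, restrict it to a general curve in its base, so that the total space is a smooth surface generically finite over $X$. The Jacobian determinant, restricted to a general fibre, shows that $\deg K_{\widetilde\Gamma}\geq K\cdot\Gamma$.
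\end{proof}

\begin{theorem}\label{crit}
Let $X$ be a pseudo-hyperbolic minimal surface of general type, and let $0<\delta<1/3$ be rational. If \eqref{chern} and $(D_{m,\delta})$ hold, then $X_m$ is pseudo-hyperbolic.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being the hypothesis. Suppose that $X_m$ is not pseudo-hyperbolic. By Lemma \ref{reduce}, Proposition \ref{upper} and (N1), there is a dense family $\mathcal F$ of fast algebroid curves of degree $m$ satisfying
\begin{equation}\label{small}
N_\pi(r)\leq\delta'T_K(r)+O(1),\qquad T_K(r)\geq c'T(r)-O(1),
\end{equation}
with $\delta'<\delta$ and $c'>0$.

Let $P$ be a nonzero section of $E_{2,w}\otimes K^{-\delta w}$, given by Lemma \ref{twojets}. If $P(g)\not\equiv0$, Lemma \ref{taut} gives $\delta T_K\leq N_\pi+S$, which contradicts \eqref{small}. So the lifts of all members of $\mathcal F$ lie in the divisor of $P$, and Proposition \ref{dicho} applies.

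Case (b) contradicts Proposition \ref{gap}. In case (a), Lemma \ref{bounded} gives a member which factors through the normalization of a curve $\Gamma$ with $\deg K_{\widetilde\Gamma}\geq K\cdot\Gamma$. By \eqref{small} we have $K\cdot\Gamma>0$, so a multiple of $2K_{\widetilde\Gamma}-K|_{\widetilde\Gamma}$ has a nonzero section. Lemma \ref{taut}, applied on $\widetilde\Gamma$, gives $T_K\leq2N_\pi+S$. Since $2\delta'<1$, this again contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $C_2(\delta)=64\delta^{-2}+\frac{128}3\delta^{-3}+8\delta^{-4}$. So $(D_{m,\delta})$ holds by Proposition \ref{diag}(2), and Theorem \ref{crit} gives one implication. Conversely, assume that $\Exc(X_m)\neq X_m$, and choose $z\in X_{m-1}$ with $X+z\not\subset\Exc(X_m)$. Every entire curve of $X$ lies in the proper closed set $\{x:x+z\in\Exc(X_m)\}$.
\end{proof}

\subsection{Applications}

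\subsubsection{Surfaces with ample cotangent bundle}

\begin{proof}[Proof of Theorem \ref{ample}]
For $\delta=1/11$ we have $54\delta^2-48\delta+13=1099/121>9$ and $C_2(\delta)<181662$. The surface $X$ is pseudo-hyperbolic by \cite{Bog,McQ}, so Theorem \ref{main} applies. If $\Omega_X$ is ample, then $K$ is ample and $c_1^2-c_2=\cO_{\PP(\Omega_X)}(1)^3>0$. Finally, minimal surfaces of general type with bounded $c_1^2$ form finitely many deformation families \cite{Gie}.
\end{proof}

\subsubsection{Complete intersections}

\begin{proof}[Proof of Theorem \ref{ci}]
Let $X\subset\PP^{c+2}$ have multidegree $(a_1+1,\dots,a_c+1)$ and degree $D$. Put $s=\sum a_i=k+3$. Then $c_1^2=k^2D$, and
$$2c_2-c_1^2=\Big(\sum a_i^2+2s-3\Big)D\leq(s^2+2s-3)D .$$
Hence $c_2\leq(k^2+4k+6)D$. So \eqref{chern} holds for $\delta=2e/k$ provided that
$$4k^2-(96e+36)k+216e^2-54>0 .$$
At $k=22e+11$ the left side equals $40e^2+88e+34$, and it increases for larger $k$. Thus \eqref{chern} also holds for some rational $\delta<1/3$ slightly larger than $2e/k$. Proposition \ref{diag}(1), with $L=\cO_X(e)$, gives $(D_{m,\delta})$. As $X$ is pseudo-hyperbolic by \cite[Theorem 1.1]{GHX}, Theorem \ref{crit} applies.
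\end{proof}

For fixed $m$, only finitely many multidegrees (with all degrees at least two) are left out.

\subsubsection{Higher dimension}

\begin{proof}[Proof of Theorem \ref{higher}]
The bundle $\Omega_X$ is ample, so $X$ contains no entire curve. We use induction on $m$. If $X_m$ is not pseudo-hyperbolic, Lemma \ref{reduce} and Propositions \ref{upper} and \ref{diag}(2) give a fast algebroid curve satisfying \eqref{small}. For $w$ large and divisible, $S^w\Omega_X\otimes K^{-\delta w}$ is globally generated, so one of its sections does not vanish on $g$. Lemma \ref{taut} then contradicts \eqref{small}.

On a compact ball quotient, the curvature of the Bergman metric shows that $\Omega_X\langle-K/(n+1)\rangle$ is nef, so we may take $\delta=1/(n+2)$. For $n\geq2$ there are finitely many such quotients of bounded volume \cite{Wan}.
\end{proof}

\begin{remark}\label{limits}
The two numerical hypotheses of Theorem \ref{main} play different roles. The bound on $m$ is used only to obtain the first estimate \eqref{small}. The inequality $13c_1^2>9c_2$ ensures that the differential equation has order two, which is what \eqref{dimcount} requires. With an equation of higher order, $W_{ij}$ could be a finite correspondence of $Z$ preserving each leaf, and Lemma \ref{aux} would not apply. We do not know how to exclude this case.
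\end{remark}

\end{document}
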